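\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\EW}{\mathsf{EW}}
\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\iR}{\mathfrak{iR}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\up}{{\uparrow}}

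\begin{document}

\begin{frontmatter}
\title{The structure of the topos of extended Weihrauch degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maschio and Trotta constructed a topos $\EW$ whose truth values are Bauer's extended Weihrauch degrees, and proved that the underlying relative realizability topos $\RT$ is a subtopos of it. We show that $\EW$ is the topos of internal diagrams on the subobject classifier of $\RT$. Their adjunction is part of a string of exactly five adjoint functors, and their topology is the open topology of the identity problem. This subtopos can be recognized from the category $\EW$ alone, and every equivalence between two toposes of extended Weihrauch degrees comes from an equivalence of the realizability toposes. We prove that $\EW$ is itself a relative realizability topos over an ordered partial combinatory algebra, but never over an unordered one. We classify the embeddings of $\RT$ into $\EW$ over $\RT$, exactly two of which are exact. Finally, we describe all the Lawvere-Tierney topologies on $\EW$ by a reducibility game.
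\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

Several degree structures of computability theory appear naturally in categorical logic. The Medvedev degrees, with their order reversed, are the truth values of the Kleene-Vesley topos, and the Turing degrees give subtoposes of the effective topos \cite{Hyland}. Weihrauch reducibility was added to this picture by Bauer \cite{Bauer}. He showed that the degrees of instance reducibility form the frame of upper sets of truth values, and that in a relative realizability topos they become the \emph{extended Weihrauch degrees}. Related descriptions by monotone maps on truth values appear in \cite{LvO,KiharaOracle}, and a treatment by doctrines is given in \cite{TVP}.

Maschio and Trotta \cite{MT} proved that the extended Weihrauch degrees over a partial combinatory algebra (PCA) $\A$ with elementary sub-PCA $\A'$ come from a tripos on partitioned assemblies, and so from a topos $\EW[\A,\A']$. Their main theorem \cite[Thm.~6.8]{MT} gives an exact full embedding $R\colon\RT[\A,\A']\to\EW[\A,\A']$ with an exact left adjoint $L$. Thus the realizability topos is the topos of sheaves for some Lawvere-Tierney topology $j$. Their tripos is a full existential completion, so the results of Maietti and Trotta \cite{MaiT} also present $\EW[\A,\A']$ as an exact completion of a category with finite limits.

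Our aim is to determine how the two toposes are related. We first show that one is built from the other by a standard construction (Theorem~\ref{thm:diagrams}):
\[
\EW[\A,\A']\;\simeq\;\RT[\A,\A']^{\Omega},
\]
where the right-hand side is the topos of internal covariant diagrams on the poset $\Omega$ of truth values. This lifts Bauer's description of the degrees to the whole topos. It follows that $L\dashv R$ extends to a string
\[
K\dashv L\dashv R\dashv L_\bot\dashv R_\bot
\]
which cannot be prolonged, that $L$ is logical, and that $j$ is the open topology given by the degree of the identity (Theorem~\ref{thm:string}).

Next we ask whether $\EW[\A,\A']$ is itself a realizability topos. We construct an ordered PCA with a filter whose realizability topos it is (Theorem~\ref{thm:opca}). The order is indispensable: every open subtopos of $\EW[\A,\A']$ that is a relative realizability topos over an unordered PCA lies inside $\RT[\A,\A']$ (Theorem~\ref{thm:largest}). From this we deduce that
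\[
\EW[\A,\A']\simeq\EW[\B,\B']\quad\text{if and only if}\quad\RT[\A,\A']\simeq\RT[\B,\B'],
\]
and that the equivalences on the two sides correspond bijectively up to isomorphism (Theorem~\ref{thm:reconstruction}).

Then we consider the uniqueness of the embedding. The embeddings of $\RT[\A,\A']$ that are sections of the canonical geometric morphism $\EW[\A,\A']\to\RT[\A,\A']$ correspond to the ideals of $\Omega$. Exactly two of them are exact, namely $R$ and $R_\bot$ (Theorem~\ref{thm:exact}). For Kleene's first model these are the only geometric morphisms of any kind from the effective topos to the topos of extended Weihrauch degrees (Corollary~\ref{cor:eff}).

Finally, we describe all the subtoposes of $\EW[\A,\A']$, for every $(\A,\A')$, as the degrees of a reducibility defined by a game (Theorem~\ref{thm:topologies}). The model for this result is the description of the subtoposes of realizability toposes by Lee and van Oosten \cite{LvO}, Kihara \cite{KiharaLT}, and Ahman and Bauer \cite{AB}. As in \cite{MT}, we assume the Axiom of Choice.

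\section{Preliminaries}

\subsection{Realizability toposes}

We fix a PCA $\A$ with more than one element and an elementary sub-PCA $\A'$. We write $\pair{a,b}$ for pairing, $\mathsf p_1,\mathsf p_2$ for the projections, and $\iota_1a:=\pair{\kk,a}$, $\iota_2a:=\pair{\bar\kk,a}$ for the injections. For $U,V\subseteq\A$ we put
\[
U\oplus V:=\iota_1U\cup\iota_2V,\qquad U\Rightarrow V:=\{e\in\A\mid ea\in V\text{ for all }a\in U\}.
\]
A statement such as $ea\in V$ includes the claim that $ea$ is defined. We freely use $\lambda$-abstraction, definition by cases and the recursion theorem, all of which are available in $\A'$.

A \textbf{partitioned assembly} $(X,\varphi)$ is a set $X$ with a function $\varphi\colon X\to\A$ giving a name to each element. A morphism is a function that is tracked on names by an element of $\A'$. We write $\nabla X$ for the set $X$ with all names equal to $\kk$, and $A$ for $(\A,\id)$.

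Throughout, $\E$ denotes the relative realizability topos $\RT[\A,\A']$, and $\Omega$ is its subobject classifier. We write $\RT[\A]$ when $\A'=\A$. Kleene's first model $\mathcal K_1$ gives the effective topos $\Eff$, and $(\mathcal K_2,\mathcal K_2^{rec})$ gives the Kleene-Vesley topos. We use the following standard facts \cite{RR,BvO,Hofstra,vO}.

\begin{itemize}
\item[(R1)] The partitioned assemblies form a full subcategory of $\E$ closed under finite limits, and $\E$ is its exact completion. They are projective, and every object is a quotient of one of them. Each $(X,\varphi)$ is a subobject of $\nabla X$.
\item[(R2)] Subobjects of $(X,\varphi)$, or arrows $(X,\varphi)\to\Omega$, are represented by functions $\alpha\colon X\to\wp(\A)$. We have $\alpha\le\beta$ if and only if some $\ell\in\A'$ satisfies $\ell\pair{\varphi(x),q}\in\beta(x)$ for all $x$ and all $q\in\alpha(x)$. Connectives, and quantifiers over partitioned assemblies, are computed by the usual realizability clauses.
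\item[(R3)] The identity of $\wp(\A)$ represents an epimorphism $\nabla\wp(\A)\to\Omega$. Hence quantifiers over $\Omega$ are computed as intersections and unions over all $U\subseteq\A$.
\end{itemize}

We use the same letter for a subset of $\A$ and for its image in $\Omega$.

\subsection{The topos of extended Weihrauch degrees}

Put $\W:=\A\times\wp(\A)$. We regard a function $f\colon\A\to\wp\wp(\A)$ as the set $\{(a,U)\mid U\in f(a)\}\subseteq\W$. Bauer's definition then reads as follows.

\begin{definition}[extended Weihrauch reducibility \cite{Bauer}]\label{def:red}
An \textbf{extended Weihrauch predicate} is a subset of $\W$. A pair $\ell_1,\ell_2\in\A'$ \textbf{reduces} $f$ to $g$ if for every $(a,U)\in f$ there is $V$ such that $(\ell_1a,V)\in g$ and $\ell_2a\in V\Rightarrow U$.
\end{definition}

We denote by $u$ the degree of the identity problem $\{(a,\{a\})\mid a\in\A\}$. It is also the degree of $\{(\kk,\A)\}$.

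\begin{definition}[doctrine of instance reducibilities \cite{MT}]
Let $X$ be a partitioned assembly. Consider pairs $(f,\alpha)$, where $f\colon(Y,\psi)\to X$ is a morphism of partitioned assemblies and $\alpha\colon Y\to\wp(\A)$. Put $(f,\alpha)\le(g,\beta)$ if there are a morphism $h$ with $gh=f$ and an $\ell\in\A'$ such that
\[
\ell\pair{\psi(y),q}\in\alpha(y)\quad\text{for all }y\in Y\text{ and }q\in\beta(h(y)).
\]
The poset reflection of this preorder is $\iR(X)$. Reindexing is by pullback.
\end{definition}

The doctrine $\iR$ is a tripos, and $\iR(1)$ is the poset of extended Weihrauch degrees. The \textbf{topos of extended Weihrauch degrees} $\EW[\A,\A']$ is the category of partial equivalence relations and functional relations of this tripos \cite[Thms.~4.11 and 5.3, Def.~6.7]{MT}. In the same way, $\E$ arises from the tripos of weak subobjects of partitioned assemblies. The embedding $R$ is induced by the map $f\mapsto(f,\,y\mapsto\emptyset)$ from this tripos to $\iR$.

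\subsection{Internal diagrams}

For an internal poset $P$ of $\E$, let $\E^P$ be the topos of internal covariant diagrams on $P$. In the internal language of $\E$, an object is a family $(F(p))_{p\in P}$ with functorial transition maps $F(p)\to F(q)$, $x\mapsto x|_q$, for $p\le q$. We write $\Delta X$ for the constant diagram, $\Up(P)$ for the internal frame of upper sets of $P$, and $\up p$ for a principal upper set. For $t\in\Omega$ we put $[t]:=\{*\in1\mid t\}$. We recall the following from \cite[B2.3, B3.2, C1.6]{Elephant}.

\begin{itemize}
\item[(D1)] Finite limits, finite colimits and images in $\E^P$ are pointwise. The logic of $\E^P$ is Kripke semantics over $P$, carried out inside $\E$. A subterminal object is an upper set $v\subseteq P$, and $\E^P/v\simeq\E^v$.
\item[(D2)] The functor $\Delta$ is the inverse image of a localic geometric morphism $\gamma\colon\E^P\to\E$ with internal frame $\Up(P)$. So topologies on $\E^P$ correspond to nuclei on $\Up(P)$, and autoequivalences of $\E^P$ over $\E$ correspond, up to isomorphism, to automorphisms of $\Up(P)$.
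\item[(D3)] (Diaconescu's theorem.) Suppose that $P$ has finite joins, and let $f\colon\mathcal F\to\E$ be a geometric morphism. Geometric morphisms $g\colon\mathcal F\to\E^P$ over $\E$ correspond to \textbf{ideals} $I$ of $f^*P$, that is, to downward closed subobjects closed under finite joins. The object $g^*F$ is the colimit of $f^*F$ over $I$.
\end{itemize}

\section{A topos of diagrams for extended Weihrauch degrees}

We apply these notions to $P=\Omega$, ordered by implication. A subobject of $\Delta X$ in $\E^\Omega$ is a subobject of $X\times\Omega$ that is upward closed in the second variable. The first step is an indexed form of Bauer's correspondence between instance degrees and upper sets \cite[Sec.~2.1]{Bauer}.

\begin{proposition}\label{prop:fibres}
For every partitioned assembly $X$, the assignment
\[
(f,\alpha)\longmapsto S_{f,\alpha}:=\{(x,p)\in X\times\Omega\mid\exists y\,(f(y)=x\wedge(\alpha(y)\to p))\}
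\]
is an isomorphism $\iR(X)\cong\Sub_{\E^\Omega}(\Delta X)$, natural in $X$.
\end{proposition}

\begin{proof}
Let $f\colon Y\to X$ and $g\colon Z\to X$. The inclusion $S_{f,\alpha}\subseteq S_{g,\beta}$ holds exactly when $\E$ satisfies
\[
\forall y\,\exists z\,\bigl(g(z)=f(y)\wedge(\beta(z)\to\alpha(y))\bigr).
\]
Since $Y$ is projective, this means that there is $h\colon Y\to Z$ with $gh=f$ and $\beta h\le\alpha$ in $\Sub(Y)$. By (R1) and (R2), this is the relation $(f,\alpha)\le(g,\beta)$. So the assignment is an order embedding.

Let $S\subseteq X\times\Omega$ be upward closed, and cover it by a partitioned assembly $Y$. By (R2) the arrow $Y\to X\times\Omega$ has the form $\pair{f,\alpha}$. Then $S_{f,\alpha}$ is the upward closure of its image, which is $S$. Naturality follows from the stability of images under pullback.
\end{proof}

\begin{theorem}\label{thm:diagrams}
There is an equivalence $\EW[\A,\A']\simeq\E^\Omega$ under which $R$ is the functor $\Delta$.
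\end{theorem}

\begin{proof}
The functor $\Delta$ preserves finite products, and a natural order isomorphism preserves meets and left adjoints to reindexing. So Proposition~\ref{prop:fibres} identifies the objects of $\EW[\A,\A']$ with the partial equivalence relations in $\E^\Omega$ on objects $\Delta X$, for $X$ a partitioned assembly. It identifies the arrows with the functional relations between them. In any topos, functional relations correspond bijectively to arrows between the associated subquotients. Taking subquotients is therefore a full and faithful functor $\EW[\A,\A']\to\E^\Omega$.

Let $F$ be a diagram. Choose an epimorphism $e\colon X\to\sum_{p\in\Omega}F(p)$ from a partitioned assembly, and let $p_x$ be the index with $e(x)\in F(p_x)$. Then $S(p):=\{x\mid p_x\le p\}$ is a subdiagram of $\Delta X$. The maps $S(p)\to F(p)$, $x\mapsto e(x)|_p$, are natural and surjective. Hence $F$ is a subquotient of $\Delta X$, and the functor is an equivalence.

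Finally, $S_{f,\emptyset}=\Delta(\operatorname{im}f)$. So $R$ sends the subquotient of $X$ by a partial equivalence relation $\rho$ to the subquotient of $\Delta X$ by $\Delta\rho$, and it acts in the same way on functional relations. Since $\Delta$ is exact, $R\cong\Delta$.
\end{proof}

From now on we identify the two toposes. The degree $u$ becomes the upper set $\{\top\}\subseteq\Omega$.

\begin{theorem}\label{thm:string}
The adjunction $L\dashv R$ extends to a string $K\dashv L\dashv R\dashv L_\bot\dashv R_\bot$, where
\[
(KX)(p)=X\times[p],\quad LF=F(\top),\quad L_\bot F=F(\bot),\quad (R_\bot X)(p)=X^{[\neg p]}.
\]
Moreover:
\begin{enumerate}
\item $K$, $R$ and $R_\bot$ are full and faithful;
\item $K$ has no left adjoint, and $R_\bot$ has no right adjoint;
\item $\RT[\A,\A']\simeq\EW[\A,\A']/u$, the functor $L$ is logical, and the topology of $L\dashv R$ is the open topology $j=(u\to-)$;
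\item $R$ preserves finite colimits, dependent products and the natural numbers object.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Omega$ has a greatest and a least element, the colimit of $F$ is $F(\top)$ and its limit is $F(\bot)$. This identifies $L$ and gives $R\dashv L_\bot$.

An arrow $KX\to F$ gives a map $X\to F(p)$ whenever $p$ holds, that is, whenever $p=\top$. So it amounts to a map $X\to F(\top)$. An arrow $F\to R_\bot X$ gives a map $F(p)\to X$ whenever $\neg p$ holds, that is, whenever $p=\bot$. So it amounts to a map $F(\bot)\to X$. This proves the two outer adjunctions.

Item 1 follows from $LK\cong LR\cong L_\bot R_\bot\cong\id$. For item 2, the object $K1=u$ is not terminal, and $R_\bot0$ is not initial because $(R_\bot0)(\top)=1$.

By (D1), $\E^\Omega/u\simeq\E^{\{\top\}}\simeq\E$, and the pullback functor to this slice is $L$. This gives item 3. Finally, $R$ is an inverse image functor, so it preserves finite colimits and the natural numbers object. It is also the inclusion of a category of sheaves, so it preserves dependent products.
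\end{proof}

\begin{corollary}\label{cor:logic}
The toposes $\EW[\A,\A']$ and $\RT[\A,\A']$ satisfy the same sentences of arithmetic in all finite function types. Over $(\mathcal K_2,\mathcal K_2^{rec})$, the dual of the Medvedev lattice is a retract of the extended Weihrauch degrees as a Heyting algebra. The propositional logic of these degrees is intuitionistic logic together with $\neg p\vee\neg\neg p$.
\end{corollary}

\begin{proof}
The functor $R$ is conservative and preserves finite types and first-order logic. On subterminal objects, $R$ and $L$ are Heyting morphisms with $LR=\id$. The logic of the dual of the Medvedev lattice is the stated one, by Medvedev's theorem (see \cite{Sorbi}), so the logic of the extended degrees is contained in it. Conversely, the meet of two nonempty predicates is nonempty. So every negation is the top or the bottom degree, and $\neg p\vee\neg\neg p$ is valid.
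\end{proof}

\section{An ordered PCA for extended Weihrauch degrees}

We now present $\EW[\A,\A']$ by a tripos over $\mathsf{Set}$. Given $f\colon X\to\wp(\W)$, consider the partitioned assembly $\{(x,b,V)\mid(b,V)\in f(x)\}$ in which $(x,b,V)$ has name $b$. Its first and third projections define an element of $\iR(\nabla X)$, and hence a subobject $\hat f$ of $\Delta\nabla X$. We view $\hat f$ as an arrow $\nabla X\to\Up(\Omega)$. The statement $U\in\hat f(x)$ is realized by the elements of
\begin{equation}\label{eq:hat}
\{\pair{b,l}\mid\text{there is }V\text{ with }(b,V)\in f(x)\text{ and }l\in V\Rightarrow U\}.
\end{equation}

\begin{lemma}\label{lem:hat}
Every subobject of $\Delta\nabla X$ has the form $\hat f$. We have $\hat f\le\hat g$ if and only if a single pair $\ell_1,\ell_2\in\A'$ reduces $f(x)$ to $g(x)$ for all $x\in X$. The arrow $\nabla\wp(\W)\to\Up(\Omega)$, $g\mapsto\hat g$, is an epimorphism.
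\end{lemma}

\begin{proof}
Given $h\colon(Y,\psi)\to\nabla X$ and $\alpha\colon Y\to\wp(\A)$, put $f(x):=\{(\psi(y),\alpha(y))\mid h(y)=x\}$. Then \eqref{eq:hat} also represents $S_{h,\alpha}$, which proves the first claim. The second is the definition of the order of $\iR(\nabla X)$, once a witness $V$ has been chosen for each triple $(x,a,U)$.

For the third, take an epimorphism $(X,\varphi)\to\Up(\Omega)$. It corresponds to a subobject of $\Delta(X,\varphi)$, which is also a subobject of $\Delta\nabla X$ and so has the form $\hat f$. The epimorphism therefore factors as $(X,\varphi)\to\nabla X\to\nabla\wp(\W)\to\Up(\Omega)$.
\end{proof}

\begin{definition}[ordered PCA \cite{HvO,Hofstra}]
An \textbf{ordered PCA with a filter} is a poset with a partial application and an upward closed subset, the filter, such that:
\begin{enumerate}
\item if $xy$ is defined, $x'\le x$ and $y'\le y$, then $x'y'$ is defined and $x'y'\le xy$;
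\item the filter is closed under application;
\item the filter contains elements $k$ and $s$ such that $kxy\le x$, $sxy$ is always defined, and $sxyz\le xz(yz)$ whenever the right-hand side is defined.
\end{enumerate}
The predicates of its \textbf{realizability tripos} on a set $X$ are the functions from $X$ to downward closed subsets. We have $f\le g$ if some $w$ in the filter satisfies $wv\in g(x)$ for all $x\in X$ and $v\in f(x)$.
\end{definition}

Abbreviate $\mathsf p_1a$ by $a^+$ and $\mathsf p_2a$ by $a^-$. We equip $\W$ with the following structure:
\begin{align*}
(a,U)\le(b,V)&\iff a=b\text{ and }V\subseteq U,\\
(a,U)\cdot(b,V)&:=\bigl(a^+b,\ \{q\in\A\mid a^-b\,q\in U\oplus V\}\bigr),\\
\W'&:=\A'\times\{\emptyset\}.
\end{align*}
The application is defined exactly when $a^+b$ is. Thus $a^+$ transforms instances, while $a^-$ sends a solution of the result back to the function or to its argument.

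\begin{proposition}
$\W$ is an ordered PCA with filter $\W'$.
\end{proposition}

\begin{proof}
Application is monotone because $\oplus$ is. The elements of $\W'$ are maximal, and $\W'$ is closed under application because $\emptyset\oplus\emptyset=\emptyset$. It remains to find $k$ and $s$.

Let $n\ge2$. Write $x_i=(a_i,U_i)$ and $U_{\le i}:=U_1\oplus\dots\oplus U_i$, bracketed to the left. Say that a partial map $F$ from $\W^n$ to $\W$ is \emph{tracked} by $t,r\in\A'$ if, whenever $F(x_1,\dots,x_n)=(c,Z)$, we have
\[
t\vec a=c\qquad\text{and}\qquad r\vec a\,q\in U_{\le n}\ \text{ for all }q\in Z.
\]
The $i$-th projection is tracked, using the injection of $U_i$ into $U_{\le n}$. If $F$ and $G$ are tracked by $t_F,r_F$ and $t_G,r_G$, then so is their pointwise application. Indeed, take $t\vec a:=(t_F\vec a)^+(t_G\vec a)$, and let $r\vec a\,q$ first compute $(t_F\vec a)^-(t_G\vec a)q$. It returns $r_F\vec a\,q'$ if the result is $\iota_1q'$, and $r_G\vec a\,q'$ if the result is $\iota_2q'$.

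Suppose that $F$ is tracked by $t,r$. Define terms $c_i$ in the variables $a_1,\dots,a_i$ by
\begin{align*}
c_{n-1}&:=\pair{\lambda a_n.t\vec a,\ \lambda a_nq.r\vec a\,q},\\
c_i&:=\pair{\lambda a_{i+1}.c_{i+1},\ \lambda a_{i+1}q.q}\qquad(0<i<n-1),\\
c_0&:=\pair{\lambda a_1.c_1,\ \lambda a_1q.\iota_2q}.
\end{align*}
These terms are always defined, and $w:=(c_0,\emptyset)$ belongs to $\W'$. By induction, $wx_1\cdots x_i=(c_i,U_{\le i})$ for $1\le i<n$. Hence, whenever $F(\vec x)$ is defined,
\[
wx_1\cdots x_n=\bigl(t\vec a,\{q\mid r\vec a\,q\in U_{\le n}\}\bigr)\le F(\vec x).
\]
We obtain $k$ from $F(x_1,x_2)=x_1$, and $s$ from $F(x_1,x_2,x_3)=x_1x_3(x_2x_3)$.
\end{proof}

\begin{theorem}\label{thm:opca}
$\EW[\A,\A']$ is equivalent to the realizability topos of $(\W,\W')$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hat}, replacing each $f(x)$ by its downward closure does not change $\hat f$. So let $f$ and $g$ have downward closed values.

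If $(e,\emptyset)\in\W'$ witnesses $f\le g$ in the realizability tripos, then $\lambda a.e^+a$ and $\lambda aq.\mathsf p_2(e^-aq)$ reduce each $f(x)$ to $g(x)$. Conversely, suppose that $\ell_1,\ell_2$ reduce each $f(x)$ to $g(x)$, and put $e:=\pair{\ell_1,\lambda aq.\iota_2(\ell_2aq)}$. For $(a,U)\in f(x)$ and $V$ as in Definition~\ref{def:red}, we have
\[
(e,\emptyset)\cdot(a,U)=(\ell_1a,\{q\mid\ell_2aq\in U\})\le(\ell_1a,V)\in g(x).
\]
Hence the realizability tripos of $(\W,\W')$ is isomorphic to $X\mapsto\Sub(\Delta\nabla X)$. By (R1) and the proof of Theorem~\ref{thm:diagrams}, every diagram is a subquotient of some $\Delta\nabla X$. We conclude as in that proof.
\end{proof}

\section{Recovering the realizability topos}

The subtopos $\RT[\A,\A']$ has so far been specified through a presentation of $\EW[\A,\A']$. To recognize it intrinsically, we combine two familiar principles of realizability: the uniformity principle and a propositional form of Shanin's principle (see \cite{vO}).

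\begin{definition}[Shanin object]
An object $M$ of a topos is a \textbf{Shanin object} if the following sentences hold, where $\Omega$ is the subobject classifier of that topos:
\begin{align*}
&\forall Q\subseteq\Omega\times M\ \bigl(\forall t\,\exists m\,Q(t,m)\to\exists m\,\forall t\,Q(t,m)\bigr),\tag{UP}\\
&\forall t\in\Omega\ \exists S\subseteq M\ \bigl(t\leftrightarrow\exists m\,\neg\neg(m\in S)\bigr).\tag{SH}
\end{align*}
\end{definition}

\begin{lemma}\label{lem:shanin}
In every relative realizability topos over an unordered PCA, $A$ is a Shanin object.
\end{lemma}

\begin{proof}
By (R3), a realizer of $\forall t\,\exists m\,Q(t,m)$ is a pair $\pair{a,r}$ such that $r$ realizes $Q(U,a)$ for every $U\subseteq\A$. The same pair realizes $\exists m\,\forall t\,Q(t,m)$.

For (SH), let $a\in S_U$ have all elements of $\A$ as realizers if $a\in U$, and none otherwise. This defines a family of subobjects of $A$ indexed by $\nabla\wp(\A)$. The realizers of $\exists m\,\neg\neg(m\in S_U)$ are the pairs whose first component is in $U$. So this formula is equivalent to $U$, uniformly in $U$.
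\end{proof}

\begin{theorem}\label{thm:largest}
Let $v$ be an extended Weihrauch degree. The topos $\EW[\A,\A']/v$ has a Shanin object if and only if $v\le u$. Hence $\RT[\A,\A']$ is the largest open subtopos of $\EW[\A,\A']$ that is equivalent to a relative realizability topos over an unordered PCA. In particular, $\EW[\A,\A']$ is not such a topos.
\end{theorem}

\begin{proof}
If $v\le u$, then $\E^\Omega/v$ is a slice of $\E$. Pullback to a slice is logical, so Lemma~\ref{lem:shanin} gives a Shanin object.

Conversely, let $M$ be a Shanin object of $\E^v$. We argue in the internal language of $\E$, using Kripke forcing over $v$. Let $p\in v$; we have to prove $p$. Note that $\top\in v$. Put $N_p:=\{m|_\top\mid m\in M(p)\}\subseteq M(\top)$. We claim that
\begin{equation}\label{eq:claim}
\forall t\in\Omega\ \exists n\in M(\top)\ \bigl(n\in N_p\leftrightarrow(t\to p)\bigr).
\end{equation}

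Fix $t$, and apply (SH) at the node $p$ to the truth value $\up(p\vee t)$. Since $\top$ lies above every node, a negation is forced at a node exactly when it holds at $\top$. We therefore obtain a subset $S\subseteq M(\top)$ such that, for every $q\ge p$,
\begin{equation}\label{eq:sh}
(t\to q)\ \leftrightarrow\ \exists m\in M(q)\ \neg\neg(m|_\top\in S).
\end{equation}
Taking $q=p\vee t$ gives $m_0\in M(p\vee t)$ such that $n:=m_0|_\top$ satisfies $\neg\neg(n\in S)$. If $t\to p$, then $p\vee t=p$, so $n\in N_p$. If $n\in N_p$, then \eqref{eq:sh} with $q=p$ gives $t\to p$. This proves \eqref{eq:claim}.

Forcing at $\top$ is truth in $\E$, so $M(\top)$ satisfies (UP). Hence a single $n$ works for all $t$ in \eqref{eq:claim}. The case $t=\bot$ gives $n\in N_p$, and then the case $t=\top$ gives $p$. So $v\subseteq\{\top\}=u$. The remaining assertions follow from Lemma~\ref{lem:shanin} and the fact that $u$ is not terminal.
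\end{proof}

\begin{remark}
The proof of \eqref{eq:claim} uses only that $p$ forces (SH). For $M=RA$ we have $N_p=M(\top)$, so \eqref{eq:claim} already implies $p$. Thus the truth value of (SH) for $RA$ is exactly $u$, and the topology $j$ of \cite{MT} is $\mathrm{(SH)}\to-$. For $\mathcal K_1$, the object $RA$ is the natural numbers object. So the first assertion of Corollary~\ref{cor:logic} does not extend to second-order arithmetic.
\end{remark}

An equivalence $\Psi$ of realizability toposes preserves $\Omega$, so it induces an equivalence $\Psi^\Omega$ of the toposes of diagrams. There are no others.

\begin{theorem}\label{thm:reconstruction}
Every equivalence $\Phi\colon\EW[\A,\A']\to\EW[\B,\B']$ is isomorphic to $\Psi^\Omega$ for an equivalence $\Psi\colon\RT[\A,\A']\to\RT[\B,\B']$, which is unique up to isomorphism.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:largest}, $\Phi$ preserves $u$. It therefore restricts to the sheaves for the open topology of $u$. This gives an equivalence $\Psi$ with $\Phi R\cong R\Psi$, which is unique because $R$ is full and faithful. We also have $\Psi^\Omega R\cong R\Psi$, so $(\Psi^\Omega)^{-1}\Phi$ is an autoequivalence of $\E^\Omega$ over $\E$. By (D2), it suffices to show that every automorphism $\theta$ of the internal frame $\Up(\Omega)$ is the identity.

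We argue internally. An upper set $V$ is principal if and only if every family of upper sets with union $V$ has $V$ as a member. One direction is clear, and the other follows from $V=\bigcup_{p\in V}\up p$. So $\theta$ permutes the principal upper sets and induces an order automorphism $\sigma$ of $\Omega$. Now $\sigma(p)=\top$ if and only if $p=\top$, which says that $\sigma(p)=p$. Since $\theta$ preserves unions, it is the identity.
\end{proof}

\section{The embeddings of realizability toposes}

A \textbf{section} is a geometric morphism $s\colon\E\to\E^\Omega$ with $\gamma s\cong\id$, that is, with $s^*R\cong\id$. Both $L\dashv R$ and $L_\bot\dashv R_\bot$ are sections.

\begin{proposition}\label{prop:sections}
Up to isomorphism, the sections are the morphisms $s_I$ given by
\[
s_I^*F=\operatorname*{colim}_{p\in I}F(p),\qquad(s_{I*}X)(p)=X^{[p\in I]},
\]
where $I$ is an ideal of $\Omega$ in $\E$. Each $s_I$ is an embedding, and distinct ideals give distinct subtoposes.
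\end{proposition}

\begin{proof}
The inverse images are given by (D3). A cocone from the restriction of $F$ to $I$ into $X$ is the same as a natural family of maps $F(p)\to X^{[p\in I]}$, which gives the direct image. The diagram $s_{I*}X$ is constant with value $X$ on the directed poset $I$, so the counit is invertible. The nucleus of the resulting subtopos is
\[
j_I(V)=\{p\mid p\in I\to\exists q\in I\,(q\in V)\}.
\]
It determines $I$, because $q\in I$ if and only if $\bot\in j_I(\up q)$.
\end{proof}

The ideals $\Omega$ and $\{\bot\}$ give $R$ and $R_\bot$. In the Kleene-Vesley case every Medvedev degree generates a principal ideal, and so gives its own copy of the Kleene-Vesley topos. Exactness, which is part of the theorem of Maschio and Trotta, singles out the two extreme cases.

\begin{theorem}\label{thm:exact}
The functor $s_{I*}$ is exact if and only if $I=\Omega$ or $I=\{\bot\}$.
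\end{theorem}

\begin{proof}
A direct image is exact precisely when it preserves epimorphisms, and $R$ does so. For $R_\bot$, we have to show that exponentiation by $[\neg p]$ preserves epimorphisms in $\E/\Omega$. By (R3) we may pull back to $\E/\nabla\wp(\A)$, where the exponent becomes $Q:=\nabla\{\emptyset\}$. Let $X\to Y$ be an epimorphism in this slice, and cover $Y^Q$ by a partitioned assembly $Z$. The product $Z\times Q$ in the slice is a partitioned assembly, hence projective. So $Z\to Y^Q$ lifts to $X^Q$, and $X^Q\to Y^Q$ is an epimorphism.

Conversely, suppose that $s_{I*}$ preserves epimorphisms. Then $s_I^*$ preserves projective objects. Consider the diagram
\[
G(p):=\{U\in\nabla\wp(\A)\mid U\le p\}.
\]
By the Yoneda lemma, arrows $G\to F$ correspond to arrows $\nabla\wp(\A)\to\sum_pF(p)$ over $\Omega$. So $G$ is projective, and hence so is $D:=s_I^*G=\{U\in\nabla\wp(\A)\mid U\in I\}$.

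Let $I(U)\subseteq\A$ be the set of realizers of $U\in I$. The object $D$ is covered by the partitioned assembly $C:=\{(U,a)\mid a\in I(U)\}$, in which $(U,a)$ has name $a$. This cover splits. The composite $C\to D\to C$ has the form $(U,a)\mapsto(U,c(U))$, and it is tracked by some $e\in\A'$. Thus
\[
ea=c(U)\in I(U)\quad\text{for all }a\in I(U).
\]
Since $\bot\in I$, there is $z\in I(\emptyset)\cap\A'$, and so $c(\emptyset)=ez\in\A'$. The ideal $I$ is downward closed, and the identity combinator realizes every inclusion of sets. So there is $d\in\A'$ such that $da\in I(V)$ whenever $a\in I(U)$ and $V\subseteq U$. Taking $V=U$ and $V=\emptyset$, we get
\[
c(U)=e(da)=c(\emptyset)\in\A'\quad\text{whenever }a\in I(U).
\]

If $I(U)$ is empty for all $U\ne\emptyset$, then $I=\{\bot\}$. Otherwise, choose $U$ with $I(U)\neq\emptyset$ and an element $b\in U$. Since $\kk b\in\A\Rightarrow U$, downward closure gives $I(\A)\ne\emptyset$. Then $c(\A)\in I(\A)\cap\A'$. This says that $\top\in I$, so $I=\Omega$.
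\end{proof}

When $\A'=\A$ we need neither exactness nor the restriction to sections. We use Johnstone's theorem \cite{Johnstone} that every geometric morphism $f\colon\RT[\B]\to\RT[\A]$ satisfies $f^*\nabla\cong\nabla$.

\begin{theorem}\label{thm:two}
Let $\A$ and $\B$ be PCAs. Every geometric morphism $g\colon\RT[\B]\to\EW[\A,\A]$ factors through exactly one of the embeddings $L\dashv R$ and $L_\bot\dashv R_\bot$.
\end{theorem}

\begin{proof}
Put $f:=\gamma g$, and let $I$ be the ideal of $f^*\Omega$ that corresponds to $g$ by (D3). By (R3) and Johnstone's theorem there is an epimorphism $\pi\colon\nabla\wp(\A)\to f^*\Omega$ in $\RT[\B]$. In $\RT[\A]$ every nonempty $U\subseteq\A$ has truth value $\top$. So, by naturality, $\pi$ sends the global element $U$ to $\top$ if $U\ne\emptyset$, and to $\bot$ if $U=\emptyset$.

Let $J\colon\wp(\A)\to\wp(\B)$ represent $\pi^{-1}I$. If $J(U)\ne\emptyset$ for some $U\ne\emptyset$, then the global element $U$ belongs to $\pi^{-1}I$. Hence $\top\in I$ and $I=f^*\Omega$. Otherwise $\pi^{-1}I\subseteq\nabla\{\emptyset\}$, and $I=\{\bot\}$ because $\pi$ is an epimorphism. So $g\cong s_\Omega f$ or $g\cong s_{\{\bot\}}f$. The two cases exclude each other, since $Lu=1$ and $L_\bot u=0$.
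\end{proof}

\begin{corollary}\label{cor:eff}
Up to isomorphism there are exactly two geometric morphisms $\Eff\to\EW[\mathcal K_1,\mathcal K_1]$. In particular, exactly two subtoposes of $\EW[\mathcal K_1,\mathcal K_1]$ are equivalent to the effective topos.
\end{corollary}

\begin{proof}
It suffices to recall why every geometric morphism $f\colon\Eff\to\Eff$ is isomorphic to the identity. The functor $f^*$ preserves $\nabla$ and the natural numbers object $N\cong A$. It also preserves the inclusion $N\to\nabla\mathbb N$, which is determined by its values on numerals. A partitioned assembly $(X,\varphi)$ is the pullback of this inclusion along $\nabla\varphi$, so $f^*$ fixes it as a subobject of $\nabla X$. Morphisms of partitioned assemblies are restrictions of arrows $\nabla h$. Hence $f^*$ is naturally isomorphic to the identity on partitioned assemblies. Since $f^*$ is exact, (R1) gives $f^*\cong\id$.
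\end{proof}

The second embedding lands in the closed complement of $\RT[\A,\A']$, whose truth values are the degrees above the identity. This complement also contains subtoposes of other kinds.

\begin{example}[modified realizability]
Take $\A=\A'=\mathcal K_1$. The full subposet $\Omega_{\neg\neg}\cong\nabla2$ of $\Omega$ gives a subtopos $\Eff^{\nabla2}$ of $\Eff^\Omega$. A subobject of $\Delta\nabla X$ in it is a pair $\alpha_0,\alpha_1\colon X\to\wp(\mathbb N)$ such that a single program maps $\alpha_i(x)$ into $\alpha_{i'}(x)$ for all $x$ and all $i\le i'$. Such a pair is equivalent to $(\alpha_0\cap\alpha_1,\alpha_1)$. As in Theorem~\ref{thm:opca}, $\Eff^{\nabla2}$ is therefore the topos of the tripos of nested pairs of sets of numbers. The degree $u$ restricts to $(\emptyset,\mathbb N)$, whose closed complement is the modified realizability topos \cite{vOMod}. So this topos, and with it all the models constructed in \cite{KKKN}, are subtoposes of $\EW[\mathcal K_1,\mathcal K_1]$.
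\end{example}

\begin{example}
Let $\A'=\A$, and let $\delta:=\{p\mid\neg\neg p\}$. Consider the intersection of the open subtopos of $\delta$ with the closed complement of $u$. It is nondegenerate, because $\E$ is not Boolean and so $\delta\not\le u$. Since $Lu=1$ and $L_\bot\delta=0$, Theorem~\ref{thm:two} shows that it receives no geometric morphism from any $\RT[\B]$.
\end{example}

\section{A game for Lawvere-Tierney topologies}

We return to an arbitrary pair $(\A,\A')$ and describe all the subtoposes. For a realizability topos, an oracle answers a query with a solution \cite{KiharaLT,AB}. Here it answers with an instance of a new problem.

\begin{definition}[oracles and strategies]
An \textbf{oracle} is a set $\Theta$ of triples $(c,P,g)$ with $c\in\A$, $P\subseteq\A$ and $g\subseteq\W$. For $f\subseteq\W$, the sets $\Win_\Theta(f,U)\subseteq\A$ of \textbf{winning strategies}, indexed by $U\subseteq\A$, form the least family such that:
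\begin{itemize}
\item[(S1)] if $(b,V)\in f$ and $l\in V\Rightarrow U$, then $\iota_1\pair{b,l}\in\Win_\Theta(f,U)$;
\item[(S2)] if $(c,P,g)\in\Theta$, $l\in P\Rightarrow U$, and $\kappa b\in\Win_\Theta(f,U\oplus V)$ for all $(b,V)\in g$, then $\iota_2\pair{c,l,\kappa}\in\Win_\Theta(f,U)$.
\end{itemize}
We put $\Theta\preceq\Theta'$ if some $e\in\A'$ satisfies $ec\in\Win_{\Theta'}(g,P)$ for all $(c,P,g)\in\Theta$.
\end{definition}

In the corresponding game, a player faces a list of problems and has to solve any one of them. She may stop by reducing this task to an instance of $f$. She may instead invoke a triple $(c,P,g)$, provided that she can reduce the task to $P$. The opponent then chooses $(b,V)\in g$, reveals $b$, and appends $V$ to the list. The player's program sees only elements of $\A$. The sets in her moves are chosen by an omniscient ally, as in Kihara's game \cite{KiharaLT}.

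We regard $\Theta$ as a partitioned assembly in which $\theta=(c,P,g)$ has name $c$. It carries arrows $\theta\mapsto P_\theta:=P$ to $\Omega$ and $\theta\mapsto G_\theta:=\hat g$ to $\Up(\Omega)$. Inside $\E$, call an upper set $C$ \textbf{$\Theta$-closed} if
\[
\forall\theta\,\forall q\ \bigl(P_\theta\le q\ \wedge\ (\forall r\in G_\theta)(q\vee r\in C)\ \to\ q\in C\bigr).
\]
Let $j_\Theta V$ be the least $\Theta$-closed upper set containing $V$. The next lemma is an instance of the inductive generation of covers \cite{CSSV}.

\begin{lemma}\label{lem:nucleus}
The map $j_\Theta$ is a nucleus on $\Up(\Omega)$. A nucleus $j'$ satisfies $j_\Theta\le j'$ if and only if $\E$ satisfies $\forall\theta\,(P_\theta\in j'G_\theta)$.
\end{lemma}

\begin{proof}
Implication in $\Up(\Omega)$ is given by $(V\to C)=\{q\mid\forall v\in V\,(q\vee v\in C)\}$. If $C$ is $\Theta$-closed, then so is $V\to C$, as one sees by applying the closure condition to each $q\vee v$. Intersections of $\Theta$-closed sets are $\Theta$-closed. So these sets are the fixed points of a nucleus, which is $j_\Theta$.

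The closure condition with $q=P_\theta$ gives $P_\theta\in j_\Theta G_\theta$, which proves one direction. For the other, it suffices to show that every $j'$-fixed $C$ is $\Theta$-closed. Suppose that $P_\theta\le q$ and that $q\vee r\in C$ for all $r\in G_\theta$. Then $G_\theta$ is contained in the $j'$-fixed set $\up q\to C$. Hence $P_\theta$ belongs to this set, and $q=P_\theta\vee q\in C$.
\end{proof}

\begin{lemma}\label{lem:win}
The function $(f,U)\mapsto\Win_\Theta(f,U)$ represents the predicate $U\in j_\Theta\hat f$ on $\nabla(\wp(\W)\times\wp(\A))$.
\end{lemma}

\begin{proof}
We first show that $\Win_\Theta$ defines a family of upper sets of $\Omega$. Write $h\circ l$ for $\lambda x.h(lx)$. Write $h\oplus\id$ for the program that applies $h$ on the first summand and fixes the second. By the recursion theorem there is $m\in\A'$ with
\begin{align*}
mh(\iota_1\pair{b,l})&=\iota_1\pair{b,h\circ l},\\
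mh(\iota_2\pair{c,l,\kappa})&=\iota_2\pair{c,\ h\circ l,\ \lambda b.m(h\oplus\id)(\kappa b)}.
\end{align*}
Induction on the derivation of $w\in\Win_\Theta(f,U)$ shows that $mhw\in\Win_\Theta(f,U')$ for all $U'$ and all $h\in U\Rightarrow U'$. So the predicate is monotone in $U$. By (R3) it descends to a family of upper sets.

This family contains $\hat f$, by (S1) and \eqref{eq:hat}. In the closure condition for an upper set, it suffices to let $r$ range over the generators $V$ of $\hat g$, for $(b,V)\in g$. The hypothesis of that condition is then realized by the triples $\pair{c,l,\kappa}$ of (S2), so the family is $\Theta$-closed. Hence it contains $j_\Theta\hat f$.

Conversely, let $C(f,U)\subseteq\A$ represent $U\in j_\Theta\hat f$. Since $j_\Theta\hat f$ contains $\hat f$ and is $\Theta$-closed, there are $z_1,z_2\in\A'$, independent of $f$ and $U$, with the following properties. Under the hypotheses of (S1), $z_1\pair{b,l}\in C(f,U)$. Under those of (S2), with $C$ in place of $\Win_\Theta$, $z_2\pair{c,l,\kappa}\in C(f,U)$. Choose $n\in\A'$ with
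\[
n(\iota_1\pair{b,l})\simeq z_1\pair{b,l},\qquad n(\iota_2\pair{c,l,\kappa})\simeq z_2\pair{c,l,\lambda b.n(\kappa b)}.
\]
Another induction gives $nw\in C(f,U)$ for every $w\in\Win_\Theta(f,U)$.
\end{proof}

\begin{theorem}\label{thm:topologies}
The relation $\preceq$ is a preorder, and $\Theta\mapsto j_\Theta$ induces an isomorphism between its poset reflection and the poset of Lawvere-Tierney topologies on $\EW[\A,\A']$. For extended Weihrauch predicates $f$ and $g$, we have $\hat f\le j_\Theta\hat g$ if and only if some $e\in\A'$ satisfies $ea\in\Win_\Theta(g,U)$ for all $(a,U)\in f$.
\end{theorem}

\begin{proof}
By (D2) we may work with nuclei on $\Up(\Omega)$. Lemmas~\ref{lem:nucleus} and~\ref{lem:win} show that $j_\Theta\le j_{\Theta'}$ if and only if $\Theta\preceq\Theta'$. The last assertion follows from Lemma~\ref{lem:win}, since $\hat f$ is generated by the truth values $U$ with $(a,U)\in f$.

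It remains to show that every nucleus $j'$ occurs. Put
\[
\Theta:=\{(c,P,g)\mid c\text{ realizes }P\in j'\hat g\}.
\]
By (R3) and Lemma~\ref{lem:hat}, the image of $\theta\mapsto(P_\theta,G_\theta)$ is $\{(p,G)\mid p\in j'G\}$. So $j_\Theta\le j'$ by Lemma~\ref{lem:nucleus}. Since $P_\theta\in j_\Theta G_\theta$ for every $\theta$, we also have $j'G\subseteq j_\Theta G$ for every $G$.
\end{proof}

\begin{example}
By Lemma~\ref{lem:nucleus}, the oracle $\{(\kk,\emptyset,g)\}$ gives the open topology of the degree of $g$. The oracle $\{(a,U,\emptyset)\mid(a,U)\in g\}$ gives its closed topology. The topology of Maschio and Trotta comes from the single triple $(\kk,\emptyset,\{(\kk,\A)\})$.
\end{example}

\section*{Conclusions and future work}

The toposes $\RT[\A,\A']$ and $\EW[\A,\A']$ determine each other. The second is the topos of diagrams on the truth values of the first, and the first is the largest open subtopos of the second that has a Shanin object. This description also gives the ordered PCA, the classification of the sections and the game for arbitrary topologies.

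We leave two questions open. When $\A'\ne\A$, we have classified the embeddings of $\RT[\A,\A']$ that are sections of $\gamma$. We do not know whether every subtopos of $\EW[\mathcal K_2,\mathcal K_2^{rec}]$ equivalent to the Kleene-Vesley topos comes from a section. We also do not know the propositional logic of the closed complement of $\RT[\A,\A']$, and in particular whether the degrees above the identity validate exactly intuitionistic logic.

\end{document}
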